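# The modulated partition function of Riesz gases beyond the Hilbert–Schmidt threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Laplace transform of the degenerate *U*-statistic with kernel $|x-y|^{-s}$ in dimension $d$, which is the modulated partition function of a Riesz gas at mean-field temperature. It is known to converge when $s<d/2$, where the kernel is square integrable, and to diverge otherwise. We determine the rate of divergence, with its constant, for every bounded background density and every temperature. The logarithm of the partition function has order $\log N$ if $s=d/2$, and $N^{2-d/s}$ if $d/2<s<d$. For $s<2d/3$ we also identify the term of order one. On the torus we obtain, for every $0<s<d$, an expansion with vanishing error, which consists of finitely many virial terms and a zeta-regularised determinant. As an application, we prove an entropic commutator estimate whose additive error has optimal order.

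## 1. Introduction

We consider independent points $X_1,X_2,\ldots$ in $\mathbb R^d$ with common density $\mu$, and the Riesz kernel $g(x-y)=|x-y|^{-s}$, $0<s<d$. Writing $\bar g$ for the degenerate part of the kernel, we ask how

$$K_N=\mathsf E\exp\Big(-\frac\beta N\sum_{1\le i<j\le N}\bar g(X_i,X_j)\Big)\tag{1.1}$$

behaves as $N\to\infty$ with $\beta>0$ fixed.

The quantity (1.1) measures the correction to mean-field theory for a gas of $N$ particles. Bounds on it set the error terms in the relative entropy and modulated energy methods for mean-field limits (Jabin and Wang, 2018; Serfaty, 2020; Bresch, Jabin and Wang, 2023). Its limit for regular kernels is classical (Ben Arous and Brunaud, 1990). Logarithmic kernels are treated, *inter alia*, by Grotto and Romito (2020), Delgadino and Gvalani (2025) and, in the attractive case, Delgadino, Gvalani and Rosenzweig (2026b).

The closest works are Delgadino, Gvalani and Rosenzweig (2026a) and Wang and Zhao (2026). In the Hilbert–Schmidt range $s<d/2$, they show that $K_N$ is bounded at every temperature and converges to the inverse square root of a Carleman–Fredholm determinant. The former paper also shows that boundedness fails for $s\ge d/2$, through lower bounds that are not expected to be optimal; its heuristics point to the order $\log N$ at $s=d/2$. In the other direction, the pointwise lower bound on the energy gives $\log K_N=O(N^{s/d})$. To our knowledge, the true order for $s\ge d/2$ has remained open. This range contains the Coulomb gas in every dimension $d\ge4$.

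A related decomposition appears in sequential statistics. Boniece, Horváth and Trapani (2025) analyse degenerate *U*-statistics whose eigenvalues are not summable. They split the kernel into a regular part, treated by Gaussian approximation, and a remainder. The remainder is controlled by adding one observation at a time, in terms of its second moment alone, so that its trace never appears.

We use a similar split for Laplace transforms and for kernels with infinite second moment, and in the proof of Theorem 3.2 we truncate a series expansion as they do. Our remainder is measured by the function $e^{-u}-1+u$, and controlled by a recursion in the sample size. The remainder is then no longer negligible: it produces the divergent terms, and it changes the covariance seen by the regular part.

*Main contributions of this paper*

First, we find the exact first-order asymptotics of $\log K_N$ for all $d/2\le s<d$ and all bounded $\mu$. Second, we extend the determinant formula from $s<d/2$ to $s<2d/3$. Third, for the periodic gas we find every term that does not vanish in the limit, for all $0<s<d$. Fourth, we obtain a commutator estimate with optimal additive error for $s\geq d/2$.

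Several of our tools are classical. The recursion goes back to Gruber and Kunz (1971) and Dobrushin (1996), and the tree identity to Penrose (1967). For canonical cluster expansions, see Pulvirenti and Tsagkarogiannis (2012). Combining a Mayer expansion at short range with a Gaussian integral at long range follows Brydges and Federbush (1980) and Kennedy (1983), and differentiation in the cutoff follows Brydges and Kennedy (1987). Formal expansions into ring and virial terms appear in Mayer (1950) and Abe (1959).

Section 2 states the assumptions and the decomposition of the kernel. Section 3 contains the main results, Section 4 an application and examples, and Section 5 concludes. The proofs are in the Supplement.

NOTATION. We write $\varepsilon=\beta/N$, $\psi(u)=e^{-u}-1+u$, $e_\xi(x)=e^{2\pi i\xi\cdot x}$ and $\hat h(\xi)=\int h\,e_{-\xi}$. The volume of the unit ball is $\omega_d$, and $a_N\sim b_N$ means $a_N/b_N\to1$. Put

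$$L_m(u)=\log(1+u)+\sum_{n=1}^m\frac{(-u)^n}{n}.$$

If $A\ge0$ is an operator with $\operatorname{tr}A^{m+1}<\infty$, then $\log\det_{m+1}(I+A)=\operatorname{tr}L_m(A)$ (Simon, 2005). Inequalities are asserted for all sufficiently large $N$.

## 2. Assumptions and kernel decomposition

We fix $d\ge1$, $0<s<d$ and $\beta>0$, and work in one of two settings.

**Assumption 2.1.** The $X_i$ are independent, with a common bounded density $\mu$ on $\mathbb R^d$.

No smoothness or moments are required. For a symmetric kernel $h$, let

$$\bar h(x,y)=h(x,y)-\mathsf Eh(x,X_1)-\mathsf Eh(X_1,y)+\mathsf Eh(X_1,X_2),\qquad U_N(h)=\frac1N\sum_{i<j}\bar h(X_i,X_j).$$

Let $A_h$ be the operator on $L^2(\mu)$ with kernel $\bar h$. We identify an even function $h$ with the kernel $h(x-y)$, so that $K_N=\mathsf Ee^{-\beta U_N(g)}$.

If $\mu_N$ is the empirical measure, the modulated energy $\frac N2\iint_{x\ne y}g\,d(\mu_N-\mu)^{\otimes2}$ differs from $U_N(g)$ by a bounded quantity. Theorems 3.1 and 4.1 therefore hold under either convention.

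Recall that $\hat g(\xi)=\kappa|\xi|^{s-d}$, where $\kappa=\pi^{s-d/2}\Gamma(\frac{d-s}2)/\Gamma(\frac s2)$.

**Assumption 2.2.** The $X_i$ are independent and uniform on $\mathbb R^d/\mathbb Z^d$. In (1.1), $\bar g$ is the periodic Riesz kernel, with mean zero and Fourier coefficients $\hat g(k)$, $k\in\mathbb Z^d\setminus\{0\}$.

We use a standard decomposition into scales (see e.g. Hainzl and Seiringer, 2002). Choose a smooth radial function $\chi$, supported in the unit ball, with $\chi\ge0$ and $\hat\chi\ge0$. Normalise it so that $g(x)=\int_0^\infty\chi(x/t)t^{-s-1}dt$. For $\ell>0$, set

$$r(x)=r_\ell(x)=\int_0^\ell\chi(x/t)\,t^{-s-1}dt,\qquad w=g-r.\tag{2.1}$$

The functions $r,w,\hat r,\hat w$ are nonnegative, and $r$ vanishes for $|x|\geq\ell$. Moreover,

$$\int r=C\ell^{d-s},\qquad w\le w(0)=\int\hat w=C\ell^{-s}.$$

Let $\Xi_N(\varphi)=N^{-1/2}\sum_{j\le N}(\varphi(X_j)-\mathsf E\varphi(X_1))$. Under Assumption 2.1,

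$$2U_N(w)=Q_N-\frac1N\sum_{j\le N}\bar w(X_j,X_j),\qquad Q_N=\int|\Xi_N(e_\xi)|^2\,\hat w(\xi)\,d\xi.\tag{2.2}$$

Since $0\le\bar w(x,x)\le4w(0)$, this gives $U_N(w)\ge-2w(0)$.

## 3. Main results

### 3.1. General backgrounds

Define

$$V_N=\binom N2\,\mathsf E\,\psi\big(\varepsilon\bar g(X_1,X_2)\big),$$

and the two scales

$$M_N=\begin{cases}1,&s<d/2,\\ \log N,&s=d/2,\\ N^{2-d/s},&s>d/2,\end{cases}\qquad R_N=\begin{cases}1,&s<2d/3,\\ \log^2N,&s=2d/3,\\ N^{3-2d/s},&s>2d/3.\end{cases}$$

**Theorem 3.1.** *Under Assumption 2.1, $|\log K_N-V_N|\le CR_N$, where $C$ depends only on $d,s,\beta$ and $\|\mu\|_\infty$. Moreover:*

*(i) if $s=d/2$, then*
$$\log K_N\sim\frac{\omega_d}2\,\beta^2\,\|\mu\|_2^2\,\log N;$$

*(ii) if $d/2<s<d$, then*
$$\log K_N\sim\frac{\omega_d}2\,\big|\Gamma(1-d/s)\big|\,\beta^{d/s}\,\|\mu\|_2^2\,N^{2-d/s}.$$

Theorem 3.1 attributes the divergence to isolated pairs. In part (ii), about $N^{2-d/s}$ pairs lie within distance $\varepsilon^{1/s}$ of each other, and each contributes an amount of order one. In part (i), all scales between $\varepsilon^{1/s}$ and $1$ contribute equally. The exponent $2-d/s$ is strictly smaller than the exponent $s/d$ of the pointwise bound.

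**Theorem 3.2.** *Under Assumption 2.1, if $s<2d/3$, then $A_g\ge0$, $\operatorname{tr}A_g^3<\infty$, and*

$$\log K_N=V_N-\tfrac12\log\det{}_3(I+\beta A_g)+o(1).$$

When $s<d/2$, we have $V_N\to\frac{\beta^2}4\operatorname{tr}A_g^2$, and Theorem 3.2 reduces to the known limit $\det_2(I+\beta A_g)^{-1/2}$ for $K_N$. For $d/2\le s<2d/3$, the infinite trace of $A_g^2$ is replaced by $V_N$, and the rest of the determinant is unchanged.

### 3.2. The periodic gas

Let

$$m=\Big\lfloor\frac d{d-s}\Big\rfloor,\qquad\Delta_n=d-n(d-s).$$

Thus $\sum_{k\ne0}\hat g(k)^n$ diverges exactly when $n\le m$, that is, when $\Delta_n\ge0$. For $n$ with $\Delta_n>0$, define the virial coefficients

$$B_2=\frac12\int_{\mathbb R^d}\psi(|x|^{-s})\,dx,\qquad B_n=\frac1{n!}\sum_G\int\prod_{ij\in G}\big(e^{-|x_i-x_j|^{-s}}-1\big)\,dx_1\cdots dx_{n-1}\quad(n\ge3).$$

Here $x_n=0$, and $G$ ranges over the 2-connected graphs on $\{1,\ldots,n\}$. These integrals converge absolutely by Lemma A.5. Let $Z_d(z)$ be the meromorphic continuation of the Epstein series $\sum_{k\ne0}|k|^{-z}$.

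**Theorem 3.3.** *Under Assumption 2.2, for every $0<s<d$,*

$$\log K_N=\sum_{n=2}^m\beta^n\,T_n(N/\beta)-\frac12\sum_{k\ne0}L_m\big(\beta\kappa|k|^{s-d}\big)+o(1),$$

*where*

$$T_n(y)=\begin{cases}B_n\,y^{\Delta_n/s}+\dfrac{(-\kappa)^n}{2n}\,Z_d\big(n(d-s)\big),&\Delta_n>0,\\[2mm] \dfrac{(-\kappa)^n\,d\,\omega_d}{2ns}\,\log y+B_*,&\Delta_n=0,\end{cases}$$

*and $B_*$ depends only on $d$ and $s$.*

Theorem 3.3 exhibits infinitely many thresholds $s=d(1-1/n)$, of which the Hilbert–Schmidt threshold is the first. At the $n$-th threshold a logarithm appears, and beyond it clusters of $n$ points contribute a power of $N$. Between thresholds, the constant term is the analytic continuation in $s$ of the Carleman–Fredholm formula. Since $B_3<0$, a term of order $N^{3-2d/s}$, the error in Theorem 3.1, is present in the periodic model for every $s>2d/3$.

## 4. Complements and extensions

### 4.1. An entropic commutator estimate

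The modulated free energy method requires a bound on $U_N(h)$ for the kernel

$$h(x,y)=(v(x)-v(y))\cdot\nabla g(x-y),$$

where $v$ is Lipschitz. This kernel satisfies $|h|\le s\operatorname{Lip}(v)\,g$. In our normalisation, the sharp pointwise estimates have additive error $N^{s/d}$ (Hess-Childs, Rosenzweig and Serfaty, 2025). When $s<d/2$, Delgadino, Gvalani and Rosenzweig (2026a) reduce the error to $O(1)$ by using the relative entropy $H$.

**Theorem 4.1.** *Under Assumption 2.1, there is $C=C(d,s,\beta,\|\mu\|_\infty)$ with the following property. If $h$ is symmetric with $|h|\le Lg$, and $P$ is a law on $(\mathbb R^d)^N$ with $H(P\,|\,\mu^{\otimes N})<\infty$ and $\mathsf E_PU_N(g)<\infty$, then*

$$|\mathsf E_PU_N(h)|\le CL\Big(H(P\,|\,\mu^{\otimes N})+\beta\,\mathsf E_PU_N(g)+CM_N\Big).$$

The order of $M_N$ is optimal for $s\ge d/2$. Indeed, if $P$ is the Gibbs measure associated with (1.1), the first two terms in the bracket sum to $-\log K_N$, which has order $M_N$ by Theorem 3.1.

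### 4.2. Examples

**Example 4.1.** The Coulomb kernel in dimension four has $s=2=d/2$. By Theorem 3.1, the partition function grows like a power of $N$ whose exponent depends on the temperature and on the background:

$$K_N=N^{\pi^2\beta^2\|\mu\|_2^2/4+o(1)}.$$

**Example 4.2.** For the periodic Coulomb gas, $m=\lfloor d/2\rfloor$, and a logarithm occurs exactly in even dimensions. The divergent terms of $\log K_N$ have orders $N^{1/3}$ for $d=5$; $N^{1/2}$ and $\log N$ for $d=6$; and $N^{3/5}$ and $N^{1/5}$ for $d=7$.

## 5. Discussion and conclusions

We have determined the growth of the modulated partition function throughout the range $d/2\le s<d$, where the kernel fails to be square integrable. The expansion is complete for the periodic gas, and for general backgrounds when $s<2d/3$.

For non-uniform backgrounds with $s\ge2d/3$, we obtain only the leading term and an error bound. We also keep $\beta$ fixed. Removing either restriction is a natural next step.

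---

# Supplementary Material

## A. Preliminary lemmas

Below, $C$ and $c$ are positive constants independent of $N$. We write $\mathsf E_r$ for expectation under the probability measure with density proportional to $e^{-\beta U_N(r)}$.

For $\zeta=(\zeta_2,\ldots,\zeta_N)\in\mathbb C^{N-1}$, put $\zeta_1=1$ and

$$\mathcal P_j(\zeta)=\sum_\pi\prod_{V\in\pi}\zeta_{|V|},\qquad\|\zeta\|=\sum_{n=2}^N\frac{(2N)^{n-1}}{(n-1)!}\,|\zeta_n|,$$

where $\pi$ ranges over the partitions of $\{1,\ldots,j\}$.

**Lemma A.1.** *On $\|\zeta\|\le1/2$, $\mathcal P_N$ has an analytic logarithm $\mathcal L$ with $\mathcal L(0)=0$ and $|\mathcal L|\le N$. If $\|\zeta\|\le1/4$, then*

$$\Big|\mathcal L(\zeta)-\sum_{n\geq 2}\binom Nn\zeta_n\Big|\le8N\|\zeta\|^2,\qquad|D\mathcal L(\zeta)\zeta'|\le4N\|\zeta'\|.$$

*Proof.* Sorting partitions by the part that contains $j$ gives

$$\mathcal P_j=\mathcal P_{j-1}+\sum_{n=2}^j\binom{j-1}{n-1}\zeta_n\mathcal P_{j-n}.$$

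If all earlier ratios $\mathcal P_i/\mathcal P_{i-1}$ have modulus at least $1/2$, then $|\mathcal P_j/\mathcal P_{j-1}-1|\le\|\zeta\|\le1/2$. By induction this holds for every $j\le N$. Let $\mathcal L$ be the sum of the principal logarithms of the ratios, so that $|\mathcal L|\le N$. The two remaining bounds are Cauchy's estimates for $t\mapsto\mathcal L(t\zeta)$ and $t\mapsto\mathcal L(\zeta+t\zeta')$. ∎

Let $\mu$ be a probability measure, and let $\nu$ be a complex measure of total mass one with $|\nu|\le2\mu$. Let $F$ be a symmetric complex kernel such that

$$|1+F|\le1+\frac1N,\qquad\sup_x\int|F(x,y)|\,\mu(dy)\le\frac\delta N.\tag{A.1}$$

For a graph $G$, let $W(G)$ be the integral of $\prod_{ij\in G}F(x_i,x_j)$ against $\nu$ in each variable. Let $\zeta_n$ and $\tau_n$ be the sums of $W(G)$ over the connected graphs and the trees on $\{1,\ldots,n\}$, respectively.

**Lemma A.2.** *We have $\int\prod_{i<j\le N}(1+F(x_i,x_j))\,d\nu^{\otimes N}=\mathcal P_N(\zeta)$, and*

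$$|\zeta_n|\le4^nn^{n-2}(\delta/N)^{n-1},\qquad|\zeta_n-\tau_n|\le4^nn^n\max_G\int\prod_{ij\in G}|F(x_i,x_j)|\,d\mu^{\otimes n},$$

*where the maximum is over connected graphs with $n$ vertices and $n$ edges (and $\zeta_2=\tau_2$). In particular, $\|\zeta\|\le1/4$ if $\delta\le\delta_0:=10^{-3}$.*

*Proof.* Expanding the product and grouping by connected components gives the identity.

Order the edges of the complete graph. The connected graphs whose minimal spanning tree is $T$ are exactly those between $T$ and $T\cup\mathcal R(T)$, where $\mathcal R(T)$ is the set of edges that come last on the cycle they close in $T$. Hence

$$\sum_{G\text{ connected}}\ \prod_{e\in G}F_e=\sum_T\prod_{e\in T}F_e\prod_{e\in\mathcal R(T)}(1+F_e).$$

Since $n\le N$, the last product has modulus at most $e^{n/2}$, and it differs from $1$ by at most $e^{n/2}\sum_{e\notin T}|F_e|$. There are $n^{n-2}$ trees. Integrating leaves successively, and using $2\sqrt e<4$, gives the bounds. ∎

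For real $\varphi$ with $|\varphi|\le1$ and $\int\varphi\,d\mu=0$, and for complex $|z|\le1/10$, we will take

$$\nu=\nu_z=e^{z\varphi}\mu\Big/\int e^{z\varphi}d\mu.$$

Then $|\nu_z|\le2\mu$ and $|\nu_z-\mu|\le C|z|\mu$. Suppose that $\delta\le\delta_0$ and that $\prod(1+F)$ is proportional to $e^{-\beta U_N(r)}$. By Lemmas A.1 and A.2,

$$\Lambda(z):=\log\mathsf E_r\,e^{z\sum_j\varphi(X_j)}=N\log\int e^{z\varphi}d\mu+\mathcal L(\zeta(z))-\mathcal L(\zeta(0))\tag{A.2}$$

is analytic and satisfies $|\Lambda|\le CN$ on $|z|\le1/10$.

### A.1. Lemmas under Assumption 2.1

Put $\sigma=M_N/N$. Note that $\sigma\to0$ and $N\sigma^2\le CR_N\le C'M_N$.

**Lemma A.3.** *There are $\ell,\lambda\in(0,1)$, depending only on $d,s,\beta,\|\mu\|_\infty$, such that the following hold with $r=r_\ell$.*

*(i) Uniformly over symmetric kernels $b$ with $|b-r|\le\lambda g$,*

$$\log\mathsf Ee^{-\beta U_N(b)}=\binom N2\mathsf E\psi(\varepsilon\bar b)+O(R_N)=O(M_N).$$

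*(ii) For bounded real $\varphi$, $\mathsf E_r\Xi_N(\varphi)^2\le CR_N\|\varphi\|_\infty^2$.*

*(iii) If $s<2d/3$, then $\operatorname{tr}A_r^3<\infty$. With $\mathcal S=(I+\beta A_r)^{-1}$, for every bounded, centred, real $\varphi$ and every $z\in\mathbb C$,*

$$e^{-\binom N2\mathsf E\psi(\varepsilon\bar r)}\,\mathsf Ee^{z\Xi_N(\varphi)-\beta U_N(r)}\to\det{}_3(I+\beta A_r)^{-1/2}\,e^{z^2\langle\varphi,\mathcal S\varphi\rangle/2}.$$

*Proof.* **Step 1: the kernel.** We have $-\lambda w(0)\le b\le2r+\lambda w(0)$. Hence

$$\varepsilon\bar b\ge-\delta_1/N,\qquad|\varepsilon\bar b|\le2\varepsilon r+\delta_1/N,\qquad\text{where }\delta_1=C\beta(\ell^{d-s}+\lambda\ell^{-s}).$$

Let $F=e^{-\varepsilon\bar b}-1$ and $p=\min(1,\varepsilon r)$. Then $|F|\le4p+2\delta_1/N$. Choose first $\ell$ and then $\lambda$ so small that (A.1) holds with $\delta=\delta_0$, and that $\|\beta A_r\|<1$. The latter is possible by the Schur test.

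Since $\bar b$ is degenerate and $0\leq\psi(u)\le\min(|u|,u^2)$ for $u\ge-1$,

$$0\le\int F(x,y)\mu(dy)=\int\psi(\varepsilon\bar b(x,y))\mu(dy)\le C\int\min(\varepsilon r,\varepsilon^2r^2)+\frac C{N^2}\le\frac{C\sigma}N.\tag{A.3}$$

**Step 2: trees and cycles.** Take $\nu=\nu_z$. By (A.3), integrating out a leaf gives a factor of modulus at most $C(\sigma+|z|)/N$. A tree with $n\ge3$ vertices has two non-adjacent leaves, so

$$|\tau_n(z)|\le C\,2^nn^{n-2}(\delta_0/N)^{n-3}(\sigma+|z|)^2/N^2,\qquad n\ge3.\tag{A.4}$$

By Young's inequality, the threefold composition of $|F|$ with respect to $\mu$ is uniformly bounded by $C(\|p\|_{3/2}^3+N^{-3})\le CR_N/N^3$.

A connected graph with $n$ vertices and $n$ edges consists of one cycle with trees attached. Integrate out the trees, and use the last bound on three consecutive edges of the cycle. Lemma A.2 then gives

$$|\zeta_n(z)-\tau_n(z)|\le C\,4^nn^n(\delta_0/N)^{n-3}R_N/N^3,\qquad n\geq3.\tag{A.5}$$

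**Step 3: parts (i) and (ii).** At $z=0$, we have $\zeta_2=\mathsf E\psi(\varepsilon\bar b)$. By (A.3)–(A.5), $\|\zeta(0)\|\le C\sigma$ and

$$\sum_{n\ge3}\binom Nn|\zeta_n(0)|\le C(N\sigma^2+R_N).$$

Lemma A.1 now proves (i).

For (ii), take $b=r$, with $\varphi$ centred and $|\varphi|\le1$. We claim that $\|\zeta'(0)\|\le C\sigma$. For $n=2$, (A.3) gives $\zeta_2'(0)=2\iint\varphi(x)F(x,y)\,d\mu^{\otimes2}=O(\sigma/N)$. For $n\ge3$, apply Cauchy's estimate to (A.4) on the circle $|z|=\sigma$, and to (A.5) on the circle $|z|=1/10$. This proves the claim.

By (A.2) and Lemma A.1, $|\Lambda'(0)|\le CN\sigma$. Cauchy's estimate gives $|\Lambda''(0)|\le CN$. Therefore

$$\mathsf E_r\Xi_N(\varphi)^2=\frac{\Lambda''(0)+\Lambda'(0)^2}{N}\le C(1+N\sigma^2)\le CR_N.$$

**Step 4: part (iii).** Now $R_N=1$ and $\sqrt N\sigma\to0$. Also, $r\in L^{3/2}$, so $\prod_{e\in G}(r_e+1)$ is integrable for every connected graph $G$ with exactly one cycle.

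Approximate $r$ by the bounded positive definite kernels $r-r_\eta$, $\eta\downarrow0$. For a bounded positive definite kernel, the cube of the Schatten 3-norm is the integral around a triangle. By dominated convergence, the operators $A_{r-r_\eta}$ are thus Cauchy in that norm. It follows that $\operatorname{tr}A_r^3<\infty$, and that for $n\ge3$ the integral of $\bar r$ around an $n$-cycle equals $\operatorname{tr}A_r^n$.

We may assume $|\varphi|\le1$. Take $\nu=\nu_{z/\sqrt N}$, whose density with respect to $\mu$ is $1+z\varphi/\sqrt N+O(1/N)$. We have $NF\to-\beta\bar r$ almost everywhere, and $N|F|\le C(r+1)$. By (A.3),

$$N^{3/2}\int F(x,y)\nu(dy)\to-z\beta A_r\varphi(x)\quad\text{boundedly},$$

$$N^2\big(\zeta_2-\mathsf E\psi(\varepsilon\bar r)\big)\to-z^2\beta\langle\varphi,A_r\varphi\rangle.$$

For a connected graph $G$ on $n\ge3$ vertices, the limit of $N^nW(G)$ is as follows.

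- If $G$ is a tree with $q$ leaves, then $N^nW(G)=O(N^{1-q/2})$. Only the $n!/2$ paths survive, each with limit $z^2\langle\varphi,(-\beta A_r)^{n-1}\varphi\rangle$.
- If $G$ has $n$ edges, dominated convergence gives the limit $\int\prod_{e\in G}(-\beta\bar r_e)\,d\mu^{\otimes n}$. This vanishes by degeneracy if $G$ has a leaf. Each of the $(n-1)!/2$ cycles gives $\operatorname{tr}(-\beta A_r)^n$.
- If $G$ has more than $n$ edges, the limit is zero by dominated convergence, since the extra factors $F_e$ are bounded and tend to zero.

By (A.4) and (A.5), $\binom Nn|\zeta_n|\le C(4e\delta_0)^n$ for $n\geq3$, so we may sum these limits over $n$. Moreover $N\|\zeta\|^2\to0$, and $N\log\int e^{z\varphi/\sqrt N}d\mu\to z^2\langle\varphi,\varphi\rangle/2$. By Lemma A.1, a logarithm of the left side in (iii) converges to

$$\frac{z^2}2\sum_{j\ge0}\langle\varphi,(-\beta A_r)^j\varphi\rangle+\sum_{n\ge3}\frac{\operatorname{tr}(-\beta A_r)^n}{2n}.$$

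This is the assertion. ∎

### A.2. Lemmas under Assumption 2.2

Fix $\gamma\in(0,1)$ with $(1+\gamma)s<d$, and let $f=e^{-\varepsilon r_\ell}-1$. For $\ell\le1$,

$$|f|\le1,\qquad\|f\|_1\le C\varepsilon\ell^{d-s},\qquad\|f\|_2^2+\int\psi(\varepsilon r)\le C\varepsilon^{1+\gamma}.\tag{A.6}$$

Let $G$ be a connected graph on $n$ vertices that contains a cycle. Keep a spanning tree and one further edge, and apply $|f_ef_{e'}|\le(f_e^2+f_{e'}^2)/2$ to two edges of the resulting cycle. With one vertex held fixed, this yields

$$\int\prod_{e\in G}|f_e|\le\|f\|_1^{n-2}\|f\|_2^2\le C\varepsilon^{n-1+\gamma}.\tag{A.7}$$

Define $Y_2(\varepsilon,\ell)=\frac12\varepsilon^{-2}\int\psi(\varepsilon r_\ell)$. For $n\ge3$, define

$$Y_n(\varepsilon,\ell)=\frac{\varepsilon^{-n}}{n!}\sum_{G\ 2\text{-connected}}\int_{(\mathbb R^d)^{n-1}}\prod_{ij\in G}f(x_i-x_j),\qquad x_n=0.$$

On the torus we take

$$\ell=N^{-\gamma/(14d)},\qquad\delta=C\ell^{d-s}\ge N\|f\|_1,$$

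and regard $r$ and $f$ as periodic functions. Fix $J\ge m$ such that $\delta^J\le N^{-2}$ for large $N$. Write $\eta_k=\sum_{j\le N}e_k(X_j)$.

**Lemma A.4.** *(i) We have $\log\mathsf Ee^{-\beta U_N(r)}=\sum_{n=2}^{J+1}\beta^nY_n(\varepsilon,\ell)+o(1)$.*

*(ii) Uniformly in $k\ne0$, $N^{-1}\mathsf E_r|\eta_k|^2=(1+\beta\hat r(k))^{-1}+O(N^{-\gamma})$.*

*Proof.* Fix $k\neq0$. For complex $|\theta|\le\delta$, define $F$ by

$$1+F(x)=(1+f(x))\Big(1+\frac\theta N\cos(2\pi k\cdot x)\Big),$$

and take $\nu=\mu$. Then (A.1) holds with $2\delta$ in place of $\delta$.

Let $\operatorname{rk}G$ be the number of edges in a spanning forest of $G$. Set $\mathcal Z(t)=\sum_Gt^{\operatorname{rk}G}W(G)$, summed over all graphs on $\{1,\ldots,N\}$. This equals $\mathcal P_N$ evaluated at $(t^{n-1}\zeta_n)_n$. By Lemmas A.1 and A.2, $|\log\mathcal Z(t)|\le N$ for $|t|\le\delta_0/(2\delta)$. The Taylor terms of degree greater than $J$ therefore contribute $O(\delta/N)$ to $\log\mathcal Z(1)$. By Cauchy's estimate, they contribute $O(1/N)$ to its $\theta$-derivative at zero.

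The coefficient of $t^j$ in $\log\mathcal Z(t)$ is

$$\sum_{l\ge1}\frac{(-1)^{l-1}}l\sum_{\substack{G_1,\ldots,G_l\ne\emptyset\\ \operatorname{rk}G_1+\cdots+\operatorname{rk}G_l=j}}W(G_1)\cdots W(G_l).\tag{A.8}$$

Call a graph a *block* if it is 2-connected or a single edge. We claim that (A.8) is unchanged if we keep only those tuples whose union $E$ is a block.

To see this, attach a formal variable to each edge. On the torus, the differences $X_i-X_j$ along distinct maximal blocks of $E$ are independent, and rank is additive over these blocks. The restriction of $\mathcal Z$ to subgraphs of $E$ thus factorises over the maximal blocks. Its logarithm contains no monomial with support $E$ unless $E$ is itself a block, which proves the claim.

Suppose that $E$ is a block with $n$ vertices and $l\ge2$. Then $j\ge n$. Indeed, $j=n-1$ would split $E$ into two nonempty edge sets whose ranks sum to $\operatorname{rk}E$, which is impossible for a block (Whitney, 1932). Hence, for each $j\leq J$, there are $O(N^j)$ retained tuples with $l\ge2$.

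*Part (i).* Let $\theta=0$. Since $|W(G)|\le(\delta/N)^{\operatorname{rk}G}$, the tuples with $l\ge2$ contribute $o(1)$. The tuples with $l=1$ give

$$\sum_{n=2}^{J+1}\binom Nn\sum_{G\text{ block on }\{1,\ldots,n\}}W(G).$$

For $n\ge3$, replacing $\binom Nn$ by $N^n/n!$ costs $O(\delta)$. Since $(J+1)\ell<1/2$, the integrals agree with those on $\mathbb R^d$. The centring in $U_N(r)$ adds $\binom N2\varepsilon\int r$. Together with the term $n=2$, this gives $\binom N2\int\psi(\varepsilon r)=\beta^2Y_2+o(1)$, by (A.6).

*Part (ii).* We have

$$\partial_\theta\log\mathcal Z(1)\big|_{\theta=0}=\tfrac12\big(N^{-1}\mathsf E_r|\eta_k|^2-1\big).$$

Differentiating (A.8) replaces $f$, on one marked edge, by $u(x)=(1+f(x))\cos(2\pi k\cdot x)/N$. Note that $|u|\le1/N$, and that $\int u=\hat f(k)/N=O(N^{-2})$.

Consider a tuple with $l\ge2$. If the marked edge is a bridge of its graph, it contributes the factor $\int u$. Otherwise, we bound it by $1/N$ and delete it without changing the rank. In both cases the product of weights is $O(N^{-j-1})$, so all these tuples together contribute $O(1/N)$.

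For $l=1$ there are three cases.

- Single edges contribute $\frac12(N-1)\hat f(k)$.
- Cycles of length $n$ contribute $\frac12(N\hat f(k))^{n-1}+O(N^{-\gamma})$. The error includes the part $f(x)\cos(2\pi k\cdot x)/N$ of $u$, which is bounded by means of (A.7).
- Any other block remains connected, and still contains a cycle, after the marked edge is deleted. By (A.7), these blocks contribute $O(N^{-\gamma})$.

Thus $N^{-1}\mathsf E_r|\eta_k|^2=\sum_{j=0}^J(N\hat f(k))^j+O(N^{-\gamma})$. Finally, $|N\hat f(k)|\le\delta$, and $|N\hat f(k)+\beta\hat r(k)|\le N\int\psi(\varepsilon r)=O(N^{-\gamma})$. ∎

For $n\ge2$, let

$$q_n=n\,\hat\chi\,\hat r_1^{\,n-1},\qquad c_n=\frac{(-1)^n}{2n}\int q_n=\frac{(-1)^n}2\int\chi\,r_1^{*(n-1)}.$$

**Lemma A.5.** *Suppose that $\varepsilon\ell^{-s}\le1$.*

*(i) If $\Delta_n>0$, the integrals defining $B_n$ converge absolutely, and*

$$Y_n(\varepsilon,\ell)=B_n\varepsilon^{-\Delta_n/s}-c_n\ell^{-\Delta_n}/\Delta_n+O(\varepsilon^\gamma\ell^{-\Delta_n-\gamma s}).$$

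*(ii) If $\Delta_n=0$, then $Y_n(\varepsilon,\ell)=c_n\log(\ell\varepsilon^{-1/s})+B'+O((\varepsilon\ell^{-s})^\gamma)$ for a constant $B'$.*

*(iii) If $\Delta_n<0$, then $Y_n(\varepsilon,\ell)=O(\ell^{|\Delta_n|})$.*

*Proof.* A change of variables gives

$$Y_n(\varepsilon,t\ell)=t^{-\Delta_n}Y_n(\varepsilon t^{-s},\ell),\qquad t>0.\tag{A.9}$$

At $\ell=1$, we have $\partial_\ell f=-\varepsilon\chi\,(1+f)$. We claim that $\partial_\ell Y_n(\varepsilon,1)=c_n+O(\varepsilon^\gamma)$ for $\varepsilon\le1$.

For $n=2$, the derivative is $-\frac12\int\chi f/\varepsilon$, and $\|f/\varepsilon+r_1\|_1=O(\varepsilon^\gamma)$ by (A.6). For $n\ge3$, the cycles contribute

$$\frac{(-1)^n}2\int\chi\,(1+f)\,(-f/\varepsilon)^{*(n-1)}=c_n+O(\varepsilon^\gamma),$$

by (A.6) and (A.7). For any other 2-connected graph, bound the differentiated edge by $C\varepsilon$ and apply (A.7) to the remaining edges. The contribution is $O(\varepsilon^\gamma)$, which proves the claim.

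By (A.9), it follows that

$$\ell\,\partial_\ell Y_n(\varepsilon,\ell)=\ell^{-\Delta_n}\big(c_n+O((\varepsilon\ell^{-s})^\gamma)\big),\qquad\ell\ge\varepsilon^{1/s}.\tag{A.10}$$

If $\Delta_n>0$, integrate (A.10) over $(\ell,\infty)$. The same computation applies to each graph separately. Each integrand has constant sign, and its modulus increases with $\ell$. Monotone convergence therefore gives absolute convergence, with limit $B_n\varepsilon^{-\Delta_n/s}$. This proves (i).

For (ii) and (iii), integrate (A.10) over $(\varepsilon^{1/s},\ell)$, and use $Y_n(\varepsilon,\varepsilon^{1/s})=\varepsilon^{-\Delta_n/s}Y_n(1,1)$. ∎

**Lemma A.6.** *For $2\le n\le m$, as $\ell\to0$,*

$$\frac{(-1)^n}{2n}\sum_{k\ne0}\big(\hat g(k)^n-\hat r_\ell(k)^n\big)=\begin{cases}\dfrac{(-\kappa)^n}{2n}Z_d(n(d-s))+\dfrac{c_n\ell^{-\Delta_n}}{\Delta_n}+o(1),&\Delta_n>0,\\[2mm] c_n\log(1/\ell)+B''+o(1),&\Delta_n=0,\end{cases}$$

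*for a constant $B''$. In the second case, $c_n=(-\kappa)^nd\,\omega_d/(2n)$.*

*Proof.* Let $z_n=n(d-s)$. By (2.1), $t\,\partial_t\hat r_t(\xi)^n=t^{z_n}q_n(t\xi)$. Therefore

$$\sum_{k\ne0}\big(\hat g(k)^n-\hat r_\ell(k)^n\big)=\int_\ell^\infty t^{z_n-1}\Theta(t)\,dt,\qquad\Theta(t)=\sum_{k\ne0}q_n(tk).$$

The function $q_n$ is radial, and it is the Fourier transform of a smooth function supported in the ball of radius $n$. Hence $\Theta$ decays rapidly at infinity, and Poisson summation gives

$$\Theta(t)=t^{-d}\int q_n-q_n(0),\qquad t<1/n.$$

For a unit vector $v$, let $\tilde q(z)=\int_0^\infty t^{z-1}q_n(tv)\,dt$. This is analytic for $\operatorname{Re}z>0$, and $\tilde q(z_n)=\hat g(v)^n=\kappa^n$. For $\operatorname{Re}z>d$ and $\ell<1/n$,

$$\tilde q(z)Z_d(z)=\int_0^\infty t^{z-1}\Theta(t)\,dt=\int_\ell^\infty t^{z-1}\Theta(t)\,dt+\frac{\ell^{z-d}}{z-d}\int q_n-\frac{\ell^z}z\,q_n(0).$$

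Continuing this identity to $z=z_n<d$ proves the first case. If $z_n=d$, the formula for $\Theta$ gives the second case directly, and $\int q_n=d\,\omega_d\,\tilde q(d)=d\,\omega_d\,\kappa^n$. ∎

## B. Main proofs

**Proof of Theorem 3.1.** Fix $\ell$ as in Lemma A.3, and write

$$K_N=\mathsf Ee^{-\beta U_N(r)}\cdot\mathsf E_re^{-\beta U_N(w)}.\tag{B.1}$$

The second factor is at most $e^{2\beta w(0)}$. By Jensen's inequality, (2.2) and Lemma A.3(ii), it is at least $\exp(-\beta\mathsf E_rQ_N/2)\ge e^{-CR_N}$.

Next,

$$V_N-\binom N2\mathsf E\psi(\varepsilon\bar r)=\binom N2\mathsf E\int_0^1\varepsilon\bar w\,\psi'\big(\varepsilon(\bar r+t\bar w)\big)\,dt.\tag{B.2}$$

The integrand is bounded by $C\varepsilon^2(r+1)$, so (B.2) is $O(1)$. Lemma A.3(i) now gives $\log K_N=V_N+O(R_N)$.

Since $\bar g-g$ is bounded, the same argument yields

$$V_N=\binom N2\int\psi(\varepsilon|y|^{-s})\,\rho(y)\,dy+O(1),\qquad\rho(y)=\int\mu(x)\mu(x+y)\,dx.$$

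The probability density $\rho$ is continuous, and $\rho(0)=\|\mu\|_2^2$. For any fixed $\eta>0$, the region $|y|>\eta$ contributes $O(1)$ to $V_N$. On the other hand,

$$\int_{|y|\le\eta}\psi(\varepsilon|y|^{-s})\,dy=\varepsilon^{d/s}\,\frac{d\,\omega_d}s\int_{\varepsilon\eta^{-s}}^\infty\psi(t)\,t^{-d/s-1}dt.$$

If $s=d/2$, this is asymptotic to $\omega_d\varepsilon^2\log N$. If $s>d/2$, the last integral converges to $\Gamma(-d/s)$, and $\frac ds\Gamma(-d/s)=|\Gamma(1-d/s)|$. Letting $\eta\to0$, and noting that $R_N=o(M_N)$ for $s\ge d/2$, proves (i) and (ii). ∎

**Proof of Theorem 3.2.** Keep $\ell$ as in Lemma A.3. Consider the map $x\mapsto(e_\xi(x)-\mathsf Ee_\xi(X_1))_\xi$ into $L^2(\hat w\,d\xi;\mathbb C)$, viewed as a real Hilbert space. Its coordinates in an orthonormal basis are bounded, centred, real functions $\varphi_l$, with

$$\bar w(x,y)=\sum_l\varphi_l(x)\varphi_l(y),\qquad Q_N=\sum_l\Xi_N(\varphi_l)^2.$$

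In particular, $A_w\geq0$ is of trace class, with $\operatorname{tr}A_w=\mathsf E\bar w(X_1,X_1)$. Thus $A_g=A_r+A_w\ge0$ and $\operatorname{tr}A_g^3<\infty$.

By Lemma A.3(iii), under $\mathsf E_r$ any finitely many $\Xi_N(\varphi_l)$ converge, together with their second moments, to centred Gaussian variables with covariances $\langle\varphi_l,\mathcal S\varphi_{l'}\rangle$. The same holds for the real and imaginary parts of $\Xi_N(e_\xi)$. By Lemma A.3(ii) and dominated convergence in $\xi$,

$$\mathsf E_rQ_N\to\operatorname{tr}(\mathcal SA_w)=\sum_l\langle\varphi_l,\mathcal S\varphi_l\rangle.$$

It follows that $\lim_{L\to\infty}\limsup_{N\to\infty}\mathsf E_r\sum_{l>L}\Xi_N(\varphi_l)^2=0$. Truncating the series at $L$ then gives

$$\mathsf E_re^{-\beta Q_N/2}\to\det(I+\beta A_w\mathcal S)^{-1/2}.$$

The diagonal term in (2.2) is bounded, and it converges in probability to $\operatorname{tr}A_w$ by Lemma A.3(ii).

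Put $\mathsf X=\beta A_r$ and $\mathsf Y=\beta A_w$. By (B.1) and Lemma A.3(iii),

$$\log K_N=\binom N2\mathsf E\psi(\varepsilon\bar r)-\tfrac12\log\det{}_3(I+\mathsf X)-\tfrac12\log\det\big(I+\mathsf Y(I+\mathsf X)^{-1}\big)+\tfrac12\operatorname{tr}\mathsf Y+o(1).$$

By dominated convergence, (B.2) tends to $\frac12\operatorname{tr}(\mathsf X\mathsf Y)+\frac14\operatorname{tr}\mathsf Y^2$. The theorem now follows from

$$\log\det{}_3(I+\mathsf X+\mathsf Y)=\log\det{}_3(I+\mathsf X)+\log\det\big(I+\mathsf Y(I+\mathsf X)^{-1}\big)-\operatorname{tr}\mathsf Y+\operatorname{tr}(\mathsf X\mathsf Y)+\tfrac12\operatorname{tr}\mathsf Y^2.$$

This identity is immediate in finite dimensions. It extends by continuity to nonnegative $\mathsf X$ in the Schatten 3-class and nonnegative $\mathsf Y$ of trace class. ∎

**Proof of Theorem 3.3.** Take $\ell=N^{-\gamma/(14d)}$. The factorisation (B.1) holds on the torus, with

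$$U_N(w)=\frac12\sum_{k\ne0}\hat w(k)\big(|\eta_k|^2/N-1\big).$$

Let $\phi$ be an independent, centred, real Gaussian field with covariance $\beta\sum_{k\ne0}\hat w(k)e_k(x-y)$. Denoting its expectation by $\mathsf E_\phi$, we have

$$\mathsf E_re^{-\beta U_N(w)}=e^{\frac\beta2\sum_{k\ne0}\hat w(k)}\;\mathsf E_\phi\,\mathsf E_r\exp\Big(\frac i{\sqrt N}\sum_j\phi(X_j)\Big).\tag{B.3}$$

Suppose first that $\|\phi\|_\infty\le N^{\gamma/7}$. Apply (A.2) with $F=f$ and $\varphi=\phi/\|\phi\|_\infty$. Translation invariance gives $\Lambda'(0)=0$ and $\Lambda''(0)=\sum_{k\neq0}|\hat\varphi(k)|^2\,\mathsf E_r|\eta_k|^2$. By Cauchy's estimate and Lemma A.4(ii), the inner expectation in (B.3) equals

$$\exp\Big(-\frac12\sum_{k\ne0}\frac{|\hat\phi(k)|^2}{1+\beta\hat r(k)}+O\big(N^{-\gamma}\|\phi\|_\infty^2+N^{-1/2}\|\phi\|_\infty^3\big)\Big).$$

The error in the exponent tends to zero uniformly on this event.

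On the complementary event, the inner expectation has modulus at most one. Since $\hat w(k)\le C(1+\ell|k|)^{-2d-2}$ for $k\neq0$, the sub-Gaussian norm of $\|\phi\|_\infty\le\sum_k|\hat\phi(k)|$ is at most $C\sum_{k\neq0}\hat w(k)^{1/2}\le C\ell^{-d}$. That event therefore has probability at most $2\exp(-cN^{\gamma/7})$.

This is negligible relative to the Gaussian integral, because

$$\mathsf E_\phi\exp\Big(-\frac12\sum_{k\ne0}\frac{|\hat\phi(k)|^2}{1+\beta\hat r(k)}\Big)=\prod_{k\ne0}\Big(\frac{1+\beta\hat r(k)}{1+\beta\hat g(k)}\Big)^{1/2}\ge e^{-C\ell^{-s}}\ge e^{-CN^{\gamma/14}}.$$

Combining (B.1), (B.3) and Lemma A.4(i), we obtain

$$\log K_N=\sum_{n=2}^{J+1}\beta^nY_n(\varepsilon,\ell)+\frac12\sum_{k\ne0}\Big(\beta\hat w+\log(1+\beta\hat r)-\log(1+\beta\hat g)\Big)(k)+o(1).$$

By the definition of $L_m$, the summand in the second sum is

$$L_m(\beta\hat r)-L_m(\beta\hat g)+\sum_{n=2}^m\frac{(-\beta)^n}n\big(\hat g^n-\hat r^n\big).$$

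We have $|L_m(u)|\le u^{m+1}$ for $u\ge0$, and $\sum_{k\ne0}\hat g(k)^{m+1}<\infty$. Since $\hat r\le\hat g$ and $\hat r(k)\to0$, dominated convergence gives $\sum_{k\neq0}L_m(\beta\hat r(k))\to0$. The terms $Y_n$ with $n>m$ tend to zero by Lemma A.5(iii).

For $2\le n\le m$, add the expansions in Lemmas A.5 and A.6. The terms depending on $\ell$ cancel, and the errors vanish because $\varepsilon^\gamma\ell^{-2d}\to0$. What remains is $\beta^nT_n(1/\varepsilon)$, with $B_*=B'+B''$. This constant does not depend on $\beta$. It does not depend on $\chi$ either, since $K_N$ does not. ∎

**Proof of Theorem 4.1.** We may assume $L>0$. Take $\ell$ and $\lambda$ from Lemma A.3, and set $b=r\mp\lambda h/L$. By (2.2),

$$U_N(g)\mp\frac\lambda LU_N(h)=U_N(b)+U_N(w)\ge U_N(b)-2w(0).$$

Lemma A.3(i) therefore gives

$$\log\mathsf E\exp\Big(-\beta U_N(g)\pm\frac{\beta\lambda}LU_N(h)\Big)\le CM_N.$$

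Apply the entropy inequality $\mathsf E_P\Psi\le H(P\,|\,\mu^{\otimes N})+\log\mathsf Ee^\Psi$ to the exponent, for both choices of sign, and multiply by $L/(\beta\lambda)$. ∎
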